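\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\iB}{\mathcal{B}}
\newcommand{\iC}{\mathcal{C}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
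\newcommand{\dec}{\mathfrak{dec}}
\newcommand{\non}{\mathfrak{non}}
\newcommand{\Bor}{\mathrm{Bor}}
\DeclareMathOperator{\Dec}{dec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Decomposition cardinals of the Baire class $\alpha$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E17, 26A21; Secondary 03E15, 03E35, 54H05.}
\keywords{Baire class $\alpha$ functions, decomposition of functions, refinement of topologies, cardinal invariants, forcing.}

\begin{abstract}
In 1991 Cicho\'n, Morayne, Pawlikowski and Solecki studied the number $\mathfrak{dec}_\alpha$ of pieces needed to split every function of Baire class $\alpha+1$ into functions of class $\alpha$. We show that this cardinal can depend on $\alpha$. In fact, every non-increasing $\omega_1$-sequence of uncountable regular cardinals is the sequence $(\mathfrak{dec}_\alpha)_{\alpha<\omega_1}$ in a ccc extension. We also prove that, for values below $\aleph_\omega$, no other sequence is possible. The dual cardinals, which measure the size of the smallest set on which countably many pieces do not suffice, are non-decreasing and can be prescribed in the same way. In particular, they can be pairwise distinct. The main tool is a forcing that refines the topology at a given Borel level without simplifying functions at the lower levels.
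\end{abstract}

\maketitle

\section{Introduction}

Luzin asked whether every Borel function is the union of countably many continuous functions. The answer is negative at every level of the Baire hierarchy: for each $\al<\om_1$ there is a function of Baire class $\al+1$ that is not the union of countably many partial functions of class $\al$. See \cite{CMPS} for this result and its history. In that paper Cicho\'n, Morayne, Pawlikowski and Solecki went on to ask how many pieces are needed.

Let $\iB_\al$ denote the family of real-valued Baire class $\al$ functions on the Cantor set $\iC=2^\om$, and let $\Bor$ denote the family of Borel functions on $\iC$.

\begin{definition}
A function $f$ is \emph{$(\kappa,\al)$-decomposable on} a set $Z$ if $Z$ is the union of at most $\kappa$ sets $D$ such that $f|_D$ is of class $\al$ on $D$. For a family $\mathcal F$ of functions on $\iC$, let $\Dec(\mathcal F,\iB_\al)$ be the least $\kappa$ such that every $f\in\mathcal F$ is $(\kappa,\al)$-decomposable on $\iC$. We write
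\[
\dec_\al=\Dec(\iB_{\al+1},\iB_\al).
\]
\end{definition}

The first of these cardinals is rather well understood. It was shown in \cite{CMPS} that $\mathrm{cov}(\mathcal M)\le\dec_0\le\mathfrak d$, where $\mathcal M$ is the meager ideal and $\mathfrak d$ is the dominating number. Stepr\=ans \cite{St} proved that the first inequality can be strict, and Shelah and Stepr\=ans \cite{ShSt} did the same for the second. Solecki \cite{So} showed that one particular Baire class $1$ function embeds into every Baire class $1$ function that is not countably decomposable into continuous functions, so all of these require the same number of pieces.

These results concern continuous pieces only. We know of no earlier model in which two of the cardinals $\dec_\al$ differ, so the most basic question about the hierarchy has remained open.

\begin{question}\label{q:main}
Is $\dec_\al=\dec_\be$ provable for all $\al,\be<\om_1$? If not, which sequences of cardinals can occur as $(\dec_\al)_{\al<\om_1}$?
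\end{question}

Like other covering numbers, $\dec_\al$ has a dual.

\begin{definition}
Let $\non_\al$ be the least cardinality of a set $Z\subseteq\iC$ on which some $f\in\iB_{\al+1}$ is not $(\aleph_0,\al)$-decomposable.
\end{definition}

\begin{question}\label{q:dual}
Which sequences of cardinals can occur as $(\non_\al)_{\al<\om_1}$?
\end{question}

We answer the first part of Question \ref{q:main} in the negative, in a strong form. Theorem \ref{t:dec} says that for \emph{every} non-increasing sequence $(\kappa_\al)_{\al<\om_1}$ of uncountable regular cardinals there is a ccc extension in which
\[
\Dec(\iB_\be,\iB_\al)=\Dec(\Bor,\iB_\al)=\kappa_\al\qquad(\al<\be<\om_1).
\]
For values below $\aleph_\om$ monotonicity is also necessary, so in this range the second part of the question is settled as well. Theorem \ref{t:non} and Corollary \ref{c:zfc} answer Question \ref{q:dual} for all regular values: the possible sequences are exactly the non-decreasing ones.

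Elekes, Kiss and Vidny\'anszky \cite{EKV} study a Baire class $\xi$ function through the refinements of the topology that consist of $\bS^0_\xi$ sets and make the function simple. In the same spirit, $f|_D$ is of class $\al$ iff it is continuous in a second countable refinement of the topology of $D$ consisting of $\bS^0_{\al+1}(D)$ sets. Choosing such refinements by hand gives the inequalities that hold in ZFC. To separate the cardinals we choose the refinement \emph{generically}, together with the decomposition. The difficulty is to show that a long iteration of such steps at level $\be$ does not produce decompositions at a level $\al<\be$. Both features of the forcing described next are needed for this: the pieces are generic too, and conditions may make promises about all points, not only about those being decomposed.

Several ingredients come from earlier work. The forcing is a variant of Miller's $\al$-forcing \cite{M1,M3}, and Lemma \ref{l:rank} is a version of his rank lemma. The compactness argument in Lemma \ref{l:compact} is modeled on those for eventually different forcing \cite{M2} and for Kumabe--Slaman forcing \cite{SS}. The sets considered there are analogues of Vaught transforms \cite{V}. The iteration follows the pattern of the preservation theorems of Judah and Shelah \cite{JS}, although we need a new preservation property, which keeps track of Borel classes. The last step uses the elementary submodel method of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}. We give full proofs of the versions we use.

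The paper is organized as follows. Section \ref{s:zfc} contains the ZFC results. In Section \ref{s:forcing} we define the forcing, and in Section \ref{s:faithful} we prove the preservation theorem. The two questions are answered in Section \ref{s:values}. Section \ref{s:open} lists some problems that remain.

\section{Preliminaries}\label{s:prel}

We follow \cite{K} for descriptive set theory and \cite{Ku} for forcing. We view $\iC$ as a closed subset of $\R$ when convenient, and we fix a countable base $(U_n)_{n\in\om}$ of $\R$.

For $D\subseteq\iC$, a function $f:D\to\R$ is \emph{of class $\al$} if $f^{-1}(U_n)\in\bS^0_{\al+1}(D)$ for every $n$. This is the usual notion of Baire class $\al$, with class $0$ meaning continuous. We use the same term for maps into countable powers of $\{0,1\}$.

For sequences of sets $\bar B=(B_n)_{n\in\om}$ and $\bar S=(S_n)_{n\in\om}$ let
\[
[\bar B=\bar S]=\{y\in\iC:\forall n\ (y\in B_n\iff y\in S_n)\}.
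\]
If $f\in\Bor$, $B_n=f^{-1}(U_n)$ and $S_n\in\bS^0_{\al+1}(\iC)$ for every $n$, then we call $[\bar B=\bar S]$ an \emph{$\al$-piece} of $f$. Clearly, $f|_D$ is of class $\al$ iff $D$ is contained in an $\al$-piece of $f$.

Let $\chi_{\bar B}:\iC\to\iC$ be the map $y\mapsto(\chi_{B_n}(y))_{n\in\om}$. If every $B_n$ is in $\bP^0_{\al+1}$ then $\chi_{\bar B}\in\iB_{\al+1}$. Moreover, $\chi_{\bar B}|_D$ is of class $\al$ iff $B_n\cap D\in\bD^0_{\al+1}(D)$ for every $n$.

In forcing extensions, Borel sets and functions are reinterpreted from their codes, and membership of a given point in a coded set is absolute. An $\al$-piece is coded by the code of $f$ together with a code of $\bar S$. We write $q\le p$ if $q$ is the stronger condition.

We also need a version of the Borel hierarchy with longer unions. Let $\theta$ be an uncountable regular cardinal and let $X\subseteq\iC$. Then $\bS^\theta_1(X)$ is the family of relatively open subsets of $X$, and $\bP^\theta_\xi(X)$ consists of the complements in $X$ of the members of $\bS^\theta_\xi(X)$. For $1<\xi<\om_1$, the class $\bS^\theta_\xi(X)$ consists of the unions of fewer than $\theta$ sets from $\bigcup_{1\le\eta<\xi}\bP^\theta_\eta(X)$. These classes increase with $\xi$. Also, $\bP^\theta_\xi(X)$ contains $\bP^0_\xi(X)$ and is closed under finite intersections. In contrast to Borel sets, $X$ is never reinterpreted: it is the same set of points in every extension.

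\begin{definition}
Let $\PP$ be a ccc forcing with generic filter $\dot G$. A \emph{name of class $1$} is a name of the form
\begin{equation}\label{e:one}
\dot H=X\setminus\bigcup\{O:(r,O)\in a,\ r\in\dot G\},
\end{equation}
where $a$ is a countable set of pairs $(r,O)$ with $r\in\PP$ and $O\subseteq\iC$ clopen. For $\xi>1$, a \emph{name of class $\xi$} is a name of the form
\begin{equation}\label{e:xi}
\dot H=X\setminus\bigcup_{i\in I}\dot H_i,
\end{equation}
where $|I|<\theta$ and $\dot H_i$ is a name of class $\xi_i<\xi$. The conditions $r$ that occur at the bottom of this recursion are said to be \emph{involved} in $\dot H$.
\end{definition}

Since $\theta$ is regular, fewer than $\theta$ conditions are involved in such a name. Every name for a $\bP^\theta_\xi(X)$ set is forced to be equal to a name of class $\xi$. Indeed, for $\xi=1$ choose, for each $O$, a maximal antichain among the conditions forcing $O\cap\dot H=\emptyset$. For $\xi>1$ the ccc bounds the number of terms of the union below $\theta$. Replace each term by countably many names, one for each possible class, using $\emptyset$ when the class is not the right one, and apply induction.

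\section{Restrictions provable in ZFC}\label{s:zfc}

Recall from the introduction that every $\dec_\al$ is uncountable. We begin with two simple observations, for which we claim no originality.

\begin{lemma}\label{l:finite}
Let $Z\subseteq\iC$, let $\kappa$ be infinite, and suppose that every $f\in\iB_{\al+1}$ is $(\kappa,\al)$-decomposable on $Z$. Let $D\subseteq Z$, let $1\le k<\om$, and let $\mathcal A\subseteq\bS^0_{\al+k+1}(D)$ be countable. Then $D$ is the union of at most $\kappa$ sets on each of which all members of $\mathcal A$ are relatively $\bS^0_{\al+1}$.
\end{lemma}

\begin{proof}
The members of $\mathcal A$ are obtained from the traces of countably many sets $B_n\in\bP^0_{\al+1}(\iC)$ by $k$ rounds of countable unions, alternating with complementation. Decompose $\chi_{\bar B}$ on $Z$. On each piece the $B_n$ are relatively $\bS^0_{\al+1}$, and hence so are the unions formed in the first round. Therefore the members of $\mathcal A$ are relatively $\bS^0_{\al+k}$ on each piece. Repeat this $k$ times in all.
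\end{proof}

\begin{proposition}\label{p:mono}
$\dec_{\al+1}\le\dec_\al\le\dec_0$ for every $\al<\om_1$.
\end{proposition}

\begin{proof}
The first inequality follows from Lemma \ref{l:finite} with $k=2$.

For the second, let $\al\ge1$ and $f\in\iB_{\al+1}$. As in \cite[Section 5]{EKV}, choose countably many $\bD^0_{\al+1}$ sets $C_j$ such that every $f^{-1}(U_n)$ is $F_\sigma$ in the topology generated by the $C_j$ and their complements. Then $h=\chi_{\bar C}$ is of class $\al$, and $f^{-1}(U_n)=h^{-1}(L_n)$ for some $F_\sigma$ sets $L_n\subseteq\iC$. By Lemma \ref{l:finite}, $\iC$ is the union of $\dec_0$ sets $D$ on which all the $L_n$ are relatively open. On each $h^{-1}(D)$ the function $f$ is of class $\al$.
\end{proof}

To pass limit levels we use the fact that a suitable refinement of the topology is again Polish, in the form of a $G_\delta$ graph.

\begin{theorem}\label{t:borel}
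Let $Z\subseteq\iC$, and let $\kappa$ be an infinite cardinal such that $[\kappa]^{\le\om}$ has a cofinal subset of size at most $\kappa$. If every $f\in\iB_{\al+1}$ is $(\kappa,\al)$-decomposable on $Z$, then so is every Borel function.
\end{theorem}

\begin{proof}
Let $f\in\Bor$. Assign level $0$ to the clopen sets, and to any other Borel set assign the least $\eta$ such that the set is $\bP^0_\eta$. Choose a countable family $\iS$ that contains the clopen sets and the complements of the sets $f^{-1}(U_n)$, and in which every $S$ of positive level is the complement of the union of some members of lower level. Call these members the components of $S$.

For $\eta\ge1$ let $\iS_\eta$ consist of the members of level less than $\eta$. Define $h_\eta:\iC\to2^{\iS_\eta}$ by $h_\eta(y)(S)=\chi_S(y)$. The graph $\Gamma_\eta$ of $h_\eta$ is $G_\delta$. Indeed, $(y,z)\in\Gamma_\eta$ iff $z(S)=\chi_S(y)$ for clopen $S$ and, for all other $S\in\iS_\eta$, we have $z(S)=1$ exactly when $z$ vanishes on the components of $S$.

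It suffices to show by induction that every $h_\eta$ is $(\kappa,\al)$-decomposable on $Z$. The map $h_1$ is continuous. If $h_\eta|_D$ is of class $\al$, then the members of $\iS_{\eta+1}$ and their complements are relatively $\bS^0_{\al+2}$ in $D$, so Lemma \ref{l:finite} gives the successor step.

Let $\eta=\sup_n\eta_n$ be a limit, with $1\le\eta_n<\eta$. For each $n$ let $(D_{n,i})_{i<\kappa}$ be a decomposition of $Z$ for $h_{\eta_n}$. There is a map $g_{n,i}:\iC\to2^{\iS_{\eta_n}}$ of class $\al+1$ that agrees with $h_{\eta_n}$ on $D_{n,i}$: take as its coordinates the characteristic functions of $\bS^0_{\al+1}$ sets with the right traces. The set
\[
D^*_{n,i}=\{y:(y,g_{n,i}(y))\in\Gamma_{\eta_n}\}=\{y:g_{n,i}(y)=h_{\eta_n}(y)\}
\]
is $\bP^0_{\al+3}$ and contains $D_{n,i}$. For a countable $J\subseteq\kappa$ let
\[
Z_J=Z\cap\bigcap_n\bigcup_{i\in J}D^*_{n,i}.
\]
If $S\in\iS_{\eta_n}$ and $y\in Z_J$, then $y\in S$ iff $y\in D^*_{n,i}$ and $g_{n,i}(y)(S)=1$ for some $i\in J$. The same holds for the complement of $S$, with the value $0$. Hence the members of $\iS_\eta$ and their complements are relatively $\bS^0_{\al+4}$ in $Z_J$. By Lemma \ref{l:finite}, $h_\eta$ is $(\kappa,\al)$-decomposable on $Z_J$. As $J$ runs through a cofinal subset of $[\kappa]^{\le\om}$, the sets $Z_J$ cover $Z$.
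\end{proof}

The hypothesis on $\kappa$ holds for every $\aleph_n$ with $n<\om$, so we obtain the following.

\begin{corollary}\label{c:zfc}
Let $\al<\be<\om_1$. Then $\non_\al\le\non_\be$. If $\dec_\al<\aleph_\om$ then $\Dec(\Bor,\iB_\al)=\dec_\al$, and hence $\dec_\be\le\dec_\al$.
\end{corollary}

\section{Generic refinements of the topology}\label{s:forcing}

\subsection{The forcing}

Let $\be<\om_1$. We fix a set $T$ of finite sequences of natural numbers, called \emph{nodes}, and a rank function $\rho$ on $T$, as follows. The \emph{roots} are the triples $(k,n,j)\in\om^3$, and they have rank $\be$. A node of rank $0$ is a \emph{leaf} and has no children. Every other node $t$ has the children $t^\frown i$ for $i\in\om$. If $\rho(t)=\eta+1$ then all its children have rank $\eta$. If $\rho(t)$ is a limit, then the ranks of its children are positive, strictly increasing and cofinal in $\rho(t)$. Let $T^+$ be the set of nodes that are not leaves.

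\begin{definition}
Let $A\subseteq\iC$ and let $\bar B=(B_n)_{n\in\om}$ be a sequence of arbitrary subsets of $A$. We consider triples $p=(s_p,u_p,\ell_p)$, where
\begin{itemize}
\item the \emph{stem} $s_p$ is a finite partial function from the leaves to the clopen subsets of $\iC$,
\item the set of \emph{promises} $u_p$ is a finite partial function from $\iC\times T^+$ to $\{0,1\}$,
\item the set of \emph{labels} $\ell_p$ is a finite subset of $A\times\om$.
\end{itemize}
We say that $p$ \emph{puts $y$ into $t$} if $u_p(y,t)=1$, or if $t\in\dom s_p$ and $y\in s_p(t)$. The triple $p$ is a condition of $\Q_\be(A,\bar B)$ if the following hold for every $y\in\iC$:
\begin{enumerate}
\item[(C1)] $p$ does not put $y$ into both a node and one of its children,
\item[(C2)] if $(y,k)\in\ell_p$ and $y\notin B_n$, then $p$ puts $y$ into none of the roots $(k,n,j)$.
\end{enumerate}
The order is coordinatewise reverse inclusion. If $A=\emptyset$ we write $\Q_\be(\emptyset)$.
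\end{definition}

A condition \emph{mentions} the points that occur in its promises and labels, and the nodes that occur in its stem and promises. Two conditions are compatible iff their coordinatewise union is a condition. If the stems agree, this can only fail because of a conflict at a single mentioned point $y$: two different values at some $(y,t)$, or a violation of (C1) or (C2) at $y$.

\begin{lemma}
$\Q_\be(A,\bar B)$ is $\sigma$-centered.
\end{lemma}

\begin{proof}
Given $p$, separate the points it mentions by pairwise disjoint clopen sets. Record $s_p$, these clopen sets, and for each of them the function $u_p(y,\cdot)$ and the set $\{k:(y,k)\in\ell_p\}$, where $y$ is the mentioned point in it. There are countably many possible records. In a finite union of conditions with the same record, each point carries exactly the data that it carries in one of them, so the union is a condition.
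\end{proof}

Let $G$ be generic. For a leaf $t$ let $G_t=s_p(t)$, where $p\in G$ and $t\in\dom s_p$. Such a $p$ exists, since $\emptyset$ is always a permitted value. For $t\in T^+$ let
\[
G_t=\iC\setminus\bigcup_{i\in\om}G_{t^\frown i}.
\]
Then $G_t\in\bP^0_{\rho(t)}$ for $t\in T^+$. Let $\tau_G$ be the topology generated by the clopen sets and the sets $G_t$. It is a second countable refinement of the topology of $\iC$, and $\tau_G\subseteq\bS^0_{\be+1}$.

\begin{lemma}\label{l:truth}
Let $y\in\iC$ be a point of the ground model and let $t\in T$. Then $y\in G_t$ iff some $p\in G$ puts $y$ into $t$. In particular, if $u_p(y,t)=0$ then $p\Vdash y\notin G_t$.
\end{lemma}

\begin{proof}
We use induction on $\rho(t)$. The case of leaves is clear, so let $t\in T^+$. By (C1) it suffices to show that densely many conditions put $y$ into $t$ or into a child of $t$.

Suppose that $p$ does not put $y$ into $t$. Choose a child $t'$ of $t$ such that $p$ mentions no node extending $t'$, including $t'$ itself. If $t'\in T^+$, add the promise $u(y,t')=1$. If $t'$ is a leaf, let $s(t')$ be a clopen neighborhood of $y$ that contains no other point mentioned by $p$. In both cases we obtain a condition.
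\end{proof}

\begin{proposition}\label{p:generic}
In the extension by $\Q_\be(A,\bar B)$ we have $A=\bigcup_kA_k$, where $B_n\cap A_k$ is relatively $\tau_G$-open in $A_k$ for all $n$ and $k$. In particular, $B_n\cap A_k\in\bS^0_{\be+1}(A_k)$.
\end{proposition}

\begin{proof}
Let $A_k=\{y:\exists p\in G\ (y,k)\in\ell_p\}$. Any condition can be extended by a label $(y,k)$, where $y\in A$ is given and $k$ is large. Hence $A=\bigcup_kA_k$.

Let $y\in A_k$. If $y\notin B_n$, then $y\notin\bigcup_jG_{(k,n,j)}$ by (C2) and Lemma \ref{l:truth}. If $y\in B_n$, then any condition can be extended to put $y$ into $(k,n,j)$ for a large $j$, as in the previous proof. Thus $B_n\cap A_k=A_k\cap\bigcup_jG_{(k,n,j)}$.
\end{proof}

\subsection{The rank of a condition}

For the rest of this section and throughout the next one, fix an uncountable regular cardinal $\theta$ and a set $X\subseteq\iC$ in the ground model.

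\begin{definition}
Let $E\subseteq\iC$. For a condition $p$, let $p^E$ be obtained by deleting the labels $(y,k)$ with $y\notin E$. We say that $p$ has \emph{rank at most $\eta$ over $E$} if $p=p^E$ and $\rho(t)\le\eta$ whenever $(y,t)\in\dom u_p$ and $y\notin E$. A name of class $\xi$ \emph{lives on $E$} if the conditions involved in it mention only points of $E$.
\end{definition}

Any countably many such names live on a common set of size less than $\theta$.

\begin{lemma}\label{l:rank}
Let $1\le\xi\le\be$, let $\dot H$ be a $\Q_\be(A,\bar B)$-name of class $\xi$ living on $E$, and let $x\in X$. If $p$ does not force $x\in\dot H$, then for some $\eta<\xi$ there is a condition $q$ of rank at most $\eta$ over $E$ that is compatible with $p$ and forces $x\notin\dot H$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. If $\xi=1$, then $p$ is compatible with some $r$ such that $(r,O)\in a$ and $x\in O$, in the notation of \eqref{e:one}. This $r$ has rank $0$ over $E$.

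Let $\xi>1$. In the notation of \eqref{e:xi}, choose $p'\le p$ and $i$ such that $p'\Vdash x\in\dot H_i$, and let $\eta=\xi_i\ge1$. We obtain $q$ from $(p')^E$ in two steps.
\begin{itemize}
\item Delete the promises at all $(y,t)$ with $y\notin E$ and $\rho(t)>\eta$.
\item Whenever a deleted promise was $u_{p'}(y,t)=1$, set $u_q(y,t')=0$ for all children $t'$ of $t$ with $\rho(t')<\eta$.
\end{itemize}
In the second step there are only finitely many such children, and none of them is a leaf, since $\rho(t)\ge2$. By (C1), $p'\cup q$ is a condition. Hence $q$ is a condition of rank at most $\eta$ over $E$, and it is compatible with $p$. It remains to show that $q\Vdash x\in\dot H_i$.

Suppose not. By induction there is a condition $r$ of rank at most $\eta'<\eta$ over $E$ that is compatible with $q$ and forces $x\notin\dot H_i$. We reach a contradiction by checking that $r$ is compatible with $p'$.

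The stems agree because $s_q=s_{p'}$. At the points of $E$ the conditions $q$ and $p'$ carry the same data, so there is no conflict there. Let $y\notin E$. The promises of $r$ about $y$ concern nodes of rank at most $\eta'$, and at these nodes $q$ retains all promises of $p'$. So $u_r\cup u_{p'}$ is a function. Condition (C2) holds at $y$, since $r$ has no label at $y$ and does not put $y$ into a root, the roots having rank $\be>\eta'$.

Finally, suppose that $p'\cup r$ puts $y$ into a node $t$ and into its child $t'$. If $\rho(t)\le\eta$ then $q\cup r$ does the same, which is impossible. If $\rho(t)>\eta$ then $u_{p'}(y,t)=1$ and $t'$ is not a leaf, so $u_r(y,t')=1$. But then $\rho(t')\le\eta'<\eta$, and hence $u_q(y,t')=0$. This is impossible as well.
\end{proof}

\begin{corollary}\label{c:labels}
Let $\dot H$ be a $\Q_\be(A,\bar B)$-name of class $\xi$ living on $E$, and suppose that $\xi\le\be$ or $A\subseteq E$. If $p\Vdash x\in\dot H$ then $p^E\Vdash x\in\dot H$.
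\end{corollary}

\begin{proof}
If $A\subseteq E$ then $p^E=p$. Let $\xi\le\be$ and suppose that $p^E$ does not force $x\in\dot H$. Apply Lemma \ref{l:rank} to $p^E$. The resulting $q$ puts no point outside $E$ into a root, so it is also compatible with $p$. This contradicts $p\Vdash x\in\dot H$.
\end{proof}

The same lemma shows that the generic sets themselves are as complicated as possible.

\begin{definition}
A sequence $\bar K$ of subsets of $X$ is \emph{$(\theta,\xi)$-wild} if $|X\cap[\bar K=\bar H]|<\theta$ for every sequence $\bar H$ of $\bP^\theta_\xi(X)$ sets.
\end{definition}

\begin{proposition}\label{p:wild}
If $\be\ge1$, then $\Q_\be(\emptyset)$ forces that the sequence $K_n=X\setminus G_{(0,n,0)}$ $(n\in\om)$ is $(\theta,\be)$-wild.
\end{proposition}

\begin{proof}
Let $(\dot H_n)_{n\in\om}$ be names of class $\be$ living on a set $E$ with $|E|<\theta$. We show that no $x\in X\setminus E$ can belong to $[\bar K=\bar H]$.

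Suppose that $p$ forces $x\in[\bar K=\bar H]$. Choose $n$ such that $p$ mentions no node extending $t=(0,n,0)$, including $t$ itself. Adding the promise $u(x,t)=1$ to $p$ forces $x\notin K_n$, so $p$ does not force $x\in\dot H_n$. Let $q$ be given by Lemma \ref{l:rank}. Since $x\notin E$ and $\rho(t)=\be$, the condition $p\cup q$ makes no promise at $(x,t)$. Adding $u(x,t)=0$ to it yields an extension of $p$ that forces both $x\in K_n$ and $x\notin\dot H_n$, a contradiction.
\end{proof}

\section{Preserving the lower levels}\label{s:faithful}

\subsection{Faithful forcings}

We now isolate a property that preserves wildness and survives iteration.

\begin{definition}\label{d:faithful}
A ccc forcing $\PP$ is \emph{$(\theta,\xi)$-faithful} if for every sequence $(\dot H_n)_{n\in\om}$ of names for $\bP^\theta_\xi(X)$ sets there is a family $\iH$ of fewer than $\theta$ sequences of $\bP^\theta_\xi(X)$ sets, in the ground model, with the following properties.
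\begin{enumerate}
\item[(a)] If $\bar H\in\iH$ and $x\in H_n$, then some condition forces $x\in\dot H_n$.
\item[(b)] If $x\in X$ and $p$ decides all the statements $x\in\dot H_n$, then there is $\bar H\in\iH$ such that, for every $n$, we have $x\in H_n$ iff $p\Vdash x\in\dot H_n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:preserve}
A $(\theta,\xi)$-wild sequence remains $(\theta,\xi)$-wild after forcing with a $(\theta,\xi)$-faithful forcing.
\end{lemma}

\begin{proof}
Let $\bar K$ be wild, and let $(\dot H_n)$ and $\iH$ be as in the definition. If $p$ forces that $x\in K_n\iff x\in\dot H_n$ for all $n$, then $p$ decides all the statements $x\in\dot H_n$. By (b), $x$ belongs to $\bigcup_{\bar H\in\iH}(X\cap[\bar K=\bar H])$, and this set has size less than $\theta$.
\end{proof}

\subsection{A single step}

In this subsection we work with $\Q_\be(A,\bar B)$. The point of allowing promises about arbitrary points of $\iC$ is that the conditions can then be grouped into compact families.

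\begin{definition}
Let $E\subseteq\iC$ and let $p_0$ be a condition that mentions only points of $E$. Let $W_1,\dots,W_m$ $(m\ge0)$ be pairwise disjoint non-empty clopen sets containing no point mentioned by $p_0$, and let $\pi_1,\dots,\pi_m$ be finite partial functions from $T^+$ to $\{0,1\}$. For $\bar y\in W=\prod_lW_l$, let $p(\bar y)$ be obtained from $p_0$ by adding the promises $u(y_l,t)=\pi_l(t)$ for $t\in\dom\pi_l$. If every $p(\bar y)$ is a condition, then $Q=\{p(\bar y):\bar y\in W\}$ is called an \emph{$E$-cell}.
\end{definition}

There are at most $|E|+\aleph_0$ many $E$-cells. The next lemma says that compatibility is an open relation.

\begin{lemma}\label{l:open}
Let $p$ and $q$ be compatible conditions with $q=q^E$. Then there is an $E$-cell $Q'\ni q$ all of whose members are compatible with $p$. If $p=p(\bar y)$ belongs to an $E$-cell, then we may also require that they are compatible with $p(\bar y')$ for all $\bar y'$ in a neighborhood of $\bar y$. If $q$ mentions only points of $E$, then we may take $Q'=\{q\}$.
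\end{lemma}

\begin{proof}
Let $F$ be the finite set consisting of the points mentioned by $p$ or $q$, together with the coordinates of $\bar y$ in the second case. Choose pairwise disjoint clopen sets $O_y\ni y$ for $y\in F$, so small that each value of $s_p\cup s_q$ either contains $O_y$ or is disjoint from it.

Let $Q'$ consist of the triples obtained from $q$ by moving each mentioned point $y\notin E$, with its promises, to an arbitrary point of $O_y$. These points carry no labels in $q$. Let $q'\in Q'$. Let $p'=p$ or, in the second case, let $p'=p(\bar y')$ with $y'_l\in W_l\cap O_{y_l}$ for all $l$.

Every point $y'$ mentioned by $p'$ or $q'$ lies in exactly one $O_y$. Each promise about $y'$ in $p'\cup q'$ is a promise about $y$ in $p\cup q$. The stems are unchanged and do not distinguish $y'$ from $y$. Finally, $y'$ can carry a label only if $y'=y$, and then that label occurs in $p\cup q$. So a conflict at $y'$ in $p'\cup q'$ would give a conflict at $y$ in $p\cup q$. Hence $p'\cup q'$ is a condition. In particular, $Q'$ is an $E$-cell.
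\end{proof}

For a name $\dot H$ and a set $Q$ of conditions let
\[
\dot H^Q=\{x\in X:\exists p\in Q\ \ p\Vdash x\in\dot H\}.
\]

\begin{lemma}\label{l:compact}
Let $|E|<\theta$, let $\dot H$ be a name of class $\xi$ living on $E$, and suppose that $\xi\le\be$ or $A\subseteq E$. Then $\dot H^Q\in\bP^\theta_\xi(X)$ for every $E$-cell $Q$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. Let $Q=\{p(\bar y):\bar y\in W\}$. We define certain pairs $e=(Q_e,Y_e)$, called \emph{tests}.
\begin{itemize}
\item If $\xi=1$, the tests are the pairs $(\{r\},O\cap X)$ with $(r,O)\in a$, in the notation of \eqref{e:one}.
\item If $\xi>1$, the tests are the pairs $(Q',\dot H_i^{Q'})$, where $Q'$ is an $E$-cell and $i\in I$, in the notation of \eqref{e:xi}.
\end{itemize}
There are fewer than $\theta$ tests. The set $Y_e$ is relatively clopen in the first case, and belongs to $\bP^\theta_{\xi_i}(X)$ in the second, by induction. In both cases, if $x\in Y_e$ then some member of $Q_e$ forces $x\notin\dot H$.

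Let $W_e$ be the interior of the set of those $\bar y\in W$ for which $p(\bar y)$ is compatible with every member of $Q_e$. We claim that
\begin{equation}\label{e:tests}
X\setminus\dot H^Q=\bigcup\big\{Y_{e_1}\cap\dots\cap Y_{e_d}:\ e_1,\dots,e_d\text{ are tests and }W=W_{e_1}\cup\dots\cup W_{e_d}\big\}.
\end{equation}
The right-hand side is in $\bS^\theta_\xi(X)$, so this will complete the proof.

If $x$ belongs to the right-hand side, then every member of $Q$ is compatible with a condition forcing $x\notin\dot H$. Hence $x\notin\dot H^Q$.

Conversely, let $x\in X\setminus\dot H^Q$ and $\bar y\in W$. If $\xi=1$, then $p(\bar y)$ is compatible with some $q=r$, where $(r,O)\in a$ and $x\in O$. If $\xi>1$, then $p(\bar y)$ is compatible with some $q$ that forces $x\in\dot H_i$ for some $i$, and by Corollary \ref{c:labels} we may assume that $q=q^E$. In either case Lemma \ref{l:open} gives a test $e$ with $x\in Y_e$ and $\bar y\in W_e$. Since $W$ is compact, finitely many of these sets $W_e$ cover it. This proves \eqref{e:tests}.
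\end{proof}

\begin{theorem}\label{t:step}
If $\xi\le\be$ or $|A|<\theta$, then $\Q_\be(A,\bar B)$ is $(\theta,\xi)$-faithful.
\end{theorem}

\begin{proof}
Let $(\dot H_n)$ be names of class $\xi$. Choose $E$ of size less than $\theta$ on which they all live, and include $A$ in $E$ if $|A|<\theta$. Let $\iH$ consist of the sequences $(\dot H_n^Q)_{n\in\om}$, where $Q$ is an $E$-cell. By Lemma \ref{l:compact} these are sequences of $\bP^\theta_\xi(X)$ sets, and (a) is obvious.

Let $x$ and $p$ be as in (b). By Lemma \ref{l:open} there is an $E$-cell $Q\ni p^E$ all of whose members are compatible with $p$. If $p\Vdash x\in\dot H_n$, then $p^E\Vdash x\in\dot H_n$ by Corollary \ref{c:labels}, so $x\in\dot H_n^Q$. If $p\Vdash x\notin\dot H_n$, then no member of $Q$ forces $x\in\dot H_n$, so $x\notin\dot H_n^Q$.
\end{proof}

\subsection{Iterations}

At limit stages we need faithfulness of the tails only at smaller levels. This is the content of the next lemma.

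\begin{lemma}\label{l:box}
Let $\PP$ be ccc and $(\theta,\eta)$-faithful for all $1\le\eta<\xi$. If $\dot H$ is a name for a $\bP^\theta_\xi(X)$ set, then $\{x\in X:\ \Vdash_\PP x\in\dot H\}\in\bP^\theta_\xi(X)$.
\end{lemma}

\begin{proof}
We may assume that $\dot H$ is of class $\xi$. If $\xi=1$, the set in question is $X\setminus\bigcup\{O:(r,O)\in a\}$, which is closed in $X$.

If $\xi>1$, its complement is $\bigcup_{i\in I}\dot H_i^{\PP}$. Apply Definition \ref{d:faithful} to the constant sequence with value $\dot H_i$. By (a) and (b) we have $\dot H_i^{\PP}=\bigcup_{\bar H\in\iH}H_0$, which is a union of fewer than $\theta$ sets from $\bP^\theta_{\xi_i}(X)$.
\end{proof}

\begin{theorem}\label{t:iteration}
Let $\gamma<\om_1$ and let $(\PP_\delta,\dot\Q_\delta)$ be a finite support iteration in which every iterand is forced to be ccc and $(\theta,\xi)$-faithful for all $1\le\xi\le\gamma$. Then every $\PP_\delta$ is $(\theta,\xi)$-faithful for all $1\le\xi\le\gamma$.
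\end{theorem}

\begin{proof}
We prove by induction on $\xi$ that for all $\eps\le\delta$ the forcing $\PP_\eps$ forces that $\PP_\delta/\PP_\eps$ is $(\theta,\xi)$-faithful. Fix $\xi$ and $\eps$. In the extension by $\PP_\eps$ the quotients again form a finite support iteration of the same kind, so we may pass to that extension and write $\eps=0$. Now we use induction on $\delta$. The trivial forcing is clearly faithful. Let $\delta>0$ and let $(\dot H_n)$ be $\PP_\delta$-names of class $\xi$.

\emph{Case 1: $\delta=\zeta+1$.} In the extension by $\PP_\zeta$ there is a family witnessing the faithfulness of $\dot\Q_\zeta$ for $(\dot H_n)$. By the ccc we can list it by $\PP_\zeta$-names $(\dot H^j_n)_{n\in\om}$ for $j<\kappa$, where $\kappa<\theta$. If necessary, we pad the list with the constant sequence $\emptyset$. Let $\iH_j$ witness the faithfulness of $\PP_\zeta$ for $(\dot H^j_n)_n$, and let $\iH=\bigcup_j\iH_j$.

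Property (a) follows by applying it twice. For (b), suppose that $(p,\dot q)$ decides all the statements $x\in\dot H_n$. Then $p$ forces that for some $j$ the statements $x\in\dot H^j_n$ have exactly these truth values. Extend $p$ to decide $j$, and apply (b) for $\iH_j$.

\emph{Case 2: $\delta$ is a limit and $\cf\delta\ge\theta$.} All conditions involved in the $\dot H_n$ belong to some $\PP_\zeta$ with $\zeta<\delta$. Hence the $\dot H_n$ are $\PP_\zeta$-names. If $p\in\PP_\delta$ decides $x\in\dot H_n$, then $p|_\zeta$ decides it in the same way. So the family provided by $\PP_\zeta$ works.

\emph{Case 3: $\delta$ is a limit and $\cf\delta<\theta$.} Let $C\subseteq\delta$ be cofinal with $|C|<\theta$. For $\zeta\in C$ let $\dot H^\zeta_n$ be a $\PP_\zeta$-name for
\[
\{x\in X:\ \Vdash_{\PP_\delta/\PP_\zeta}x\in\dot H_n\}.
\]
By the induction hypothesis on $\xi$ and Lemma \ref{l:box}, this is forced to be a $\bP^\theta_\xi(X)$ set. Let $\iH_\zeta$ witness the faithfulness of $\PP_\zeta$ for $(\dot H^\zeta_n)_n$, and let $\iH=\bigcup_{\zeta\in C}\iH_\zeta$.

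A condition forcing $x\in\dot H^\zeta_n$ also forces $x\in\dot H_n$, which gives (a). If $p\in\PP_\delta$ decides all the statements $x\in\dot H_n$, choose $\zeta\in C$ with $p\in\PP_\zeta$. Then $p$ decides the statements $x\in\dot H^\zeta_n$ in the same way, which gives (b).
\end{proof}

\section{The possible values}\label{s:values}

\subsection{The cardinals $\non_\al$}

\begin{theorem}\label{t:non}
Let $(\theta_\al)_{\al<\om_1}$ be a non-decreasing sequence of uncountable regular cardinals, and let $\la$ be an infinite cardinal with $\la^{<\theta_\al}=\la$ for all $\al$. Then there is a ccc forcing $\PP$ that forces the following. There is a set $X\subseteq\iC$ with $|X|=\la=2^{\aleph_0}$ such that for every $\al<\om_1$:
\begin{enumerate}
\item if $A\subseteq\iC$ and $|A|<\theta_\al$, then every function $f:A\to\R$ is $(\aleph_0,\al)$-decomposable on $A$,
\item there is $F_\al\in\iB_{\al+1}$ all of whose $\al$-pieces meet $X$ in fewer than $\theta_\al$ points.
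\end{enumerate}
In particular, $\PP$ forces $\non_\al=\theta_\al$ for every $\al<\om_1$.
\end{theorem}

\begin{proof}
Note that $\cf\la\ge\theta_\al$ for every $\al$. First add $\la$ Cohen reals. This preserves the assumptions on $\la$. Let $X$ be the set of points of $\iC$ in the resulting model, so $|X|=\la$. Over this model we perform a finite support iteration of length $\om_1+\la$.
\begin{itemize}
\item At stage $\al<\om_1$ we force with $\Q_{\al+1}(\emptyset)$.
\item At each later stage we force with some $\Q_\be(A,\bar B)$, where $\be<\om_1$ and $|A|<\theta_\be$.
\end{itemize}
All the forcings in the iteration have dense subsets of size at most $\la$, so the continuum remains $\la$.

A pair $(A,\bar B)$ with $|A|<\theta_\be$ is coded by a bounded subset of $\theta_\be$. Since $\cf\la\ge\theta_\be$, every such pair in the final model appears at an intermediate stage. Since $\la^{<\theta_\be}=\la$, there are only $\la$ nice names for such codes. So by the usual bookkeeping we can arrange that every triple $(\be,A,\bar B)$ of the final model with $|A|<\theta_\be$ is used at some stage. Now (1) follows from Proposition \ref{p:generic}, applied to $B_n=f^{-1}(U_n)$.

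To prove (2), fix $\al$. Let $G^\al_n\in\bP^0_{\al+1}$ be the set $G_{(0,n,0)}$ added at stage $\al$, and define $F_\al\in\iB_{\al+1}$ by
\[
F_\al(y)=(\chi_{G^\al_n}(y))_{n\in\om}.
\]
By Proposition \ref{p:wild}, the sequence $K_n=X\setminus G^\al_n$ is $(\theta_\al,\al+1)$-wild immediately after stage $\al$.

Every later iterand $\Q_\be(A,\bar B)$ is $(\theta_\al,\xi)$-faithful for all $1\le\xi\le\al+1$, by Theorem \ref{t:step}. Indeed, if $\be>\al$ then $\xi\le\be$, and if $\be\le\al$ then $|A|<\theta_\be\le\theta_\al$. By Theorem \ref{t:iteration} and Lemma \ref{l:preserve}, $\bar K$ is $(\theta_\al,\al+1)$-wild in the final model.

If $D\subseteq X$ and $F_\al|_D$ is of class $\al$, then every $K_n\cap D$ is in $\bP^0_{\al+1}(D)$. Hence $D\subseteq[\bar K=\bar H]$ for some sequence $\bar H$ of $\bP^0_{\al+1}(X)$ sets, and so $|D|<\theta_\al$. This proves (2).

Finally, (1) gives $\non_\al\ge\theta_\al$. By (2), $F_\al$ is not $(\aleph_0,\al)$-decomposable on any subset of $X$ of size $\theta_\al$, so $\non_\al\le\theta_\al$.
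\end{proof}

A suitable $\la$ always exists: we may take $\la=2^\vartheta$, where $\vartheta=\sup_\al\theta_\al$.

\subsection{The cardinals $\dec_\al$}

We now pass to a complete subforcing of the forcing just constructed, following the method of \cite{GKMS}.

\begin{theorem}\label{t:dec}
Let $(\kappa_\al)_{\al<\om_1}$ be a non-increasing sequence of uncountable regular cardinals. Then there is a ccc forcing that forces
\[
\dec_\al=\Dec(\iB_\be,\iB_\al)=\Dec(\Bor,\iB_\al)=\kappa_\al
\]
for all $\al<\be<\om_1$.
\end{theorem}

\begin{proof}
It suffices to force $\Dec(\Bor,\iB_\al)\le\kappa_\al\le\dec_\al$ for every $\al$.

The sequence takes only finitely many values $\mu_0>\mu_1>\dots>\mu_m$. Define $l(\al)$ by $\kappa_\al=\mu_{l(\al)}$, so that $l(\al)$ is non-decreasing in $\al$. Put
\[
\nu_{-1}=\aleph_0,\qquad\nu_0=2^{\mu_0},\qquad\nu_{l+1}=2^{\nu_l}.
\]
Let $\PP$ be given by Theorem \ref{t:non} for $\theta_\al=\nu_{l(\al)}^+$ and $\la=\nu_{m+1}$. Fix nice names $\dot F_\al$ for codes of the functions $F_\al$, and nice names $(\dot c_j)_{j<\la}$ that are forced to enumerate $X$ injectively. By the maximal principle and the ccc, parts (1) and (2) of that theorem yield the following.
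\begin{enumerate}
\item[(I)] Let $\dot f$ be a nice name for a code of a Borel function, and let $Z$ be a set of at most $\nu_{l(\al)}$ nice names for points of $\iC$. Then there is a nice name for a sequence of codes of $\al$-pieces of $\dot f$ whose union is forced to contain every member of $Z$.
\item[(II)] For every nice name $\dot S$ for a code of an $\al$-piece of $\dot F_\al$ there is $\eps<\theta_\al$ such that $\Vdash\dot c_j\notin\dot S$ whenever $\eps\le j<\theta_\al$.
\end{enumerate}

Let $\chi$ be a large regular cardinal. We expand $(H(\chi),\in)$ by a well-ordering, so that intersections of elementary submodels are elementary. For $l=m,m-1,\dots,0$, in this order, choose an increasing sequence $(N_{l,i})_{i<\mu_l}$ of elementary submodels such that:
\begin{enumerate}
\item[(i)] $|N_{l,i}|=\nu_l$, $\nu_l+1\subseteq N_{l,i}$, and $N_{l,i}$ is closed under sequences of length $\nu_{l-1}$,
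\item[(ii)] $N_{l,i}\in N_{l,i+1}$,
\item[(iii)] $N_{l,0}$ contains as elements $\PP$, all the sequences fixed above, and the sequences $(N_{k,i})_{i<\mu_k}$ for $k>l$.
\end{enumerate}
This is possible because $\nu_l^{\nu_{l-1}}=\nu_l\ge\mu_l$. Let
\[
N_l=\bigcup_{i<\mu_l}N_{l,i},\qquad N=\bigcap_{l\le m}N_l,\qquad\PP'=\PP\cap N.
\]
All indices $i$ are smaller than $\nu_0$, so (ii) and (iii) imply that
\begin{equation}\label{e:models}
N_{k,i}\in N_l\quad\text{whenever }l\le k\le m\text{ and }i<\mu_k.
\end{equation}

The model $N$ is elementary. It is closed under countable sequences, because every $\mu_l$ is regular and uncountable. By elementarity, conditions of $\PP'$ that are compatible in $\PP$ are compatible in $\PP'$, so $\PP'$ is ccc. Every maximal antichain of $\PP'$ is countable, hence belongs to $N$, and is therefore maximal in $\PP$. Thus $\PP'$ is a complete subforcing of $\PP$, and the nice $\PP'$-names for reals are exactly the nice $\PP$-names for reals that lie in $N$. Being a code of a Borel function, and membership in a coded piece, are absolute between the two extensions.

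We show that $\PP'$ works. Fix $\al$ and let $l=l(\al)$.

\emph{The upper bound.} For $\bar\imath=(i_l,\dots,i_m)\in\prod_{k=l}^m\mu_k$, let $Z_{\bar\imath}$ be the set of nice names for points of $\iC$ that belong to $\bigcap_{k=l}^mN_{k,i_k}$. There are at most $\mu_l$ such sets. Each has size at most $\nu_l$, and together they contain all nice $\PP'$-names for points of $\iC$.

We check that $Z_{\bar\imath}\in N$. If $k\le l$, then $Z_{\bar\imath}\in N_k$ by \eqref{e:models}. If $k>l$, then $Z_{\bar\imath}$ is a subset of $N_{k,i_k}$ of size at most $\nu_l\le\nu_{k-1}$, so $Z_{\bar\imath}\in N_k$ by (i).

Now let $\dot f\in N$ be a nice name for a code of a Borel function. By elementarity, for each $\bar\imath$ the name provided by (I) for $\dot f$ and $Z_{\bar\imath}$ can be found in $N$. Hence $\PP'$ forces that $\iC$ is covered by at most $\mu_l$ many $\al$-pieces of $\dot f$. So $\PP'$ forces $\Dec(\Bor,\iB_\al)\le\mu_l$.

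\emph{The lower bound.} Recall that $\theta_\al=\nu_l^+$. By (i) and (ii), the sets $\delta_i=N_{l,i}\cap\theta_\al$ for $i<\mu_l$ form a strictly increasing sequence of ordinals below $\theta_\al$. Each $\delta_i$ belongs to $N$. For $k\le l$ we have $\delta_i\in N_k$ by \eqref{e:models}, and for $k>l$ we have $\theta_\al\le\nu_k\subseteq N_k$. Therefore $\dot F_\al$ and all the $\dot c_{\delta_i}$ are $\PP'$-names.

Let $\dot S\in N$ be a nice name for a code of an $\al$-piece of $\dot F_\al$. By elementarity the ordinal $\eps$ in (II) can be found in $N$, and then $\eps<\delta_i$ for some $i<\mu_l$. So $\dot c_{\delta_i}\notin\dot S$ is forced for all sufficiently large $i<\mu_l$.

By the ccc, any family of fewer than $\mu_l$ many $\al$-pieces of $F_\al$ in the extension by $\PP'$ is named by a ground model set of fewer than $\mu_l$ such names. Since $\mu_l$ is regular, some $c_{\delta_i}$ avoids all of them. So $\PP'$ forces $\dec_\al\ge\mu_l$.
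\end{proof}

\begin{remark}
In this model the same values are obtained if $\iC$ is replaced by any uncountable Polish space $Y$, for example by $\R$.

For the lower bound, copy $F_\al$ to a Cantor subset of $Y$ and extend it by $0$.

For the upper bound, embed $Y$ into $[0,1]^\om$ as a $G_\delta$ set and choose $\aleph_1$ distinct cosets $C_i$ of the rationals in $\R$. The sets $\{y\in Y:\forall n\ y(n)\notin C_i\}$ are zero-dimensional and $G_\delta$, so they are homeomorphic to Borel subsets of $\iC$. They cover $Y$, since a point has only countably many coordinates. As $\kappa_\al\ge\aleph_1$, every Borel function on $Y$ is $(\kappa_\al,\al)$-decomposable.
\end{remark}

\section{Conclusion}

The cardinals $\dec_\al$ do not provably coincide at any two levels. For all $\al<\be<\om_1$, Theorem \ref{t:dec} gives a model of $\dec_\be<\dec_\al$. More generally, the sequence can drop at any prescribed finite set of places, including limit ordinals. Together with Corollary \ref{c:zfc} we obtain the following answer to Question \ref{q:main}.

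\begin{corollary}
Let $(n_\al)_{\al<\om_1}$ be a sequence of positive integers. There is a ccc extension in which $\dec_\al=\aleph_{n_\al}$ for all $\al<\om_1$ iff the sequence is non-increasing.
\end{corollary}

Similarly, Theorem \ref{t:non} and Corollary \ref{c:zfc} answer Question \ref{q:dual} for regular values.

\begin{corollary}
Let $(\theta_\al)_{\al<\om_1}$ be a sequence of uncountable regular cardinals. There is a ccc extension in which $\non_\al=\theta_\al$ for all $\al<\om_1$ iff the sequence is non-decreasing. In particular, it is consistent that $\non_\al=\aleph_{\al+1}$ for every $\al<\om_1$.
\end{corollary}

\section{Open problems}\label{s:open}

Our proof of Theorem \ref{t:borel} uses an assumption on $[\kappa]^{\le\om}$ at limit levels. We do not know whether it can be removed.

\begin{question}
Is $\Dec(\Bor,\iB_\al)=\dec_\al$ provable in ZFC? Is it at least provable that $\dec_\be\le\dec_\al$ whenever $\al<\be$?
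\end{question}

A positive answer to either part would show that Theorem \ref{t:dec} lists all possible sequences of regular values, also above $\aleph_\om$. Our models do not address singular values.

\begin{question}
Which singular cardinals can occur in the sequences $(\dec_\al)_{\al<\om_1}$ and $(\non_\al)_{\al<\om_1}$?
\end{question}

Finally, we have controlled the two sequences in different models.

\begin{question}
Which pairs of sequences $(\dec_\al)_{\al<\om_1}$ and $(\non_\al)_{\al<\om_1}$ can occur simultaneously?
\end{question}

\end{document}
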